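\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cx}[1]{\mathsf{#1}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{First integrals of the spectrally truncated Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
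\keywords{Truncated Euler equations, nonholonomic systems, first
integrals, monodromy}
\subjclass[2020]{37J60, 37J30, 35Q31, 34M35, 76F02}

\begin{abstract}
The spectral truncation of the Euler equations is a nonholonomic system
on the Lie algebra of divergence-free vector fields. Its equilibrium
statistical mechanics, due to Lee and Kraichnan, presupposes that there
are no constants of motion besides the two quadratic ones. We prove this
for polynomial, rational and analytic first integrals and for every
sufficiently large cutoff. Each such integral is a function of energy
and enstrophy on the two-dimensional torus, and of energy and helicity
on the three-dimensional torus. The proof continues the projector which
defines the constrained dynamics to complex wave vectors, and obtains
obstructions from its poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cort\'es, de Le\'on, Marrero and Mart\'{\i}nez~\cite{CLMM} describe a
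nonholonomic system by a Lagrangian on a Lie algebroid and a subbundle
of admissible velocities. If the Hessian of the Lagrangian is
nondegenerate on the subbundle, the constrained dynamics is a projection
of the free one. Energy is conserved, but the bracket which generates
the motion need not satisfy the Jacobi identity. On a Lie algebra one
obtains the Euler--Poincar\'e--Suslov equations.

A system of this type, not considered in~\cite{CLMM}, is a basic model
in the theory of turbulence. Take the Lie algebra of divergence-free
vector fields on a torus, with the kinetic energy as Lagrangian, and
allow only wave vectors of length at most $K$. The result is the
truncated Euler system. It preserves volume, the energy, and a second
quadratic form: the enstrophy in dimension two and the helicity in
dimension three. The absolute equilibria of Lee~\cite{Lee} and
Kraichnan~\cite{Kr67,Kr73} are built from these quantities, on the
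assumption that there are no others. See~\cite{KrMo,ABFP} for reviews
and~\cite{KAB} for a recent use of the assumption.

Whether further constants of motion exist is an old question. Quadratic
ones can be studied one triad of modes at a time~\cite{Kr73}.
Hald~\cite{Hald} found additional integrals for some small
two-dimensional truncations. The modified truncation of
Zeitlin~\cite{Ze}, which restores the Jacobi identity, has many. The
uniqueness theorems of Serre~\cite{Se} and of Enciso, Peralta-Salas and
Torres de Lizaur~\cite{EPT} concern local conservation laws and Casimir
functionals of the untruncated equations, and do not apply after
truncation. We know of no earlier result which excludes integrals of all
degrees for large $K$, in either dimension.

This paper gives such a result (Theorem~\ref{main}). For every
sufficiently large $K$, in dimensions two and three, each polynomial,
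rational or analytic first integral of the truncated system is a
function of the two known ones. The torus is the standard one, and no
parameter is assumed to be small or generic.

The truncation is a projection, as in~\cite{CLMM}. Because of it, six
suitable modes form a closed subsystem, which contains the equations of
a rigid body. The variational equation along an elliptic solution splits
into small blocks (Table~\ref{tab}). For large $K$ there are so many
blocks of each shape that their position can be treated as a complex
variable. The regularity condition of~\cite{CLMM} fails at complex null
wave vectors, where the projector has poles. At these poles we find
linear relations which express the failure of the Jacobi identity, and
which an additional integral cannot satisfy.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Block & Dimension & What it eliminates\\
\hline\hline
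Triangle & $2$, $3$ & Most triangular blocks\\
\hline
Pair of triangles & $2$, $3$ & All modes outside the subsystem\\
\hline
Rhombus & $2$ & The cubic integral of the subsystem\\
\hline
Edge and triangle & $3$ & The extra integrals of the subsystem\\
\hline
\end{tabular}
\medskip
\caption{The blocks used in the proof.}\label{tab}
\end{table}

The use of leading forms and monodromy is due to Ziglin~\cite{Zi}.
Higher variational equations were used by Morales-Ruiz, Ramis and
Sim\'o~\cite{MRS}, and by Ayoul and Zung~\cite{AZ} for non-Hamiltonian
systems. Their criteria exclude complete integrability, whereas we have
to exclude a single further integral. The degree argument in
Lemma~\ref{monodromy} is in the spirit of Mitschi and Singer~\cite{MS}.
Bedrossian and Punshon-Smith~\cite{BP} treated wave numbers as algebraic
variables in a different problem about Galerkin truncations.

Section~\ref{prelim} lists the results that we quote.
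Section~\ref{system} states the theorem and sets up the variational
equations. Section~\ref{first} determines the monodromy of triangular
blocks. Section~\ref{second} derives the relations at the poles of the
projector. Section~\ref{base} treats the subsystem and completes the
proof. Section~\ref{conclusions} summarizes what has been proved and
what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $d\in\{2,3\}$. The product $a\cdot b$ on $\C^d$ is bilinear,
$a^2=a\cdot a$, and $a^\perp$ is the orthogonal of $a$ in $\C^d$. We put
$e=(0,0,1)$ and regard $\C^2$ as the horizontal plane of $\C^3$. We
write $a_z=a\cdot e$, $a^h=a-a_ze$ and $a\wedge b=e\cdot(a\times b)$.
When a real horizontal vector $a$ is viewed as a complex number, it is
written $\cx a$.

\subsection{Linear systems on an elliptic curve}\label{linear}
Let $\bar\Gamma$ be an elliptic curve with holomorphic form $dt$, and
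let $\Gamma$ be the complement of a finite set. Consider $\dot v=Av$,
where $A$ is regular on $\Gamma$ and $A=-C/t+O(1)$ at each removed
point. We call the eigenvalues $\mu$ of $C$ the \emph{exponents}.
Solutions are also called \emph{flat} sections.

The following facts are standard~\cite{De}, and apply to all tensor
constructions. The local monodromy has eigenvalues $e^{-2\pi\ii\mu}$.
Subspaces invariant under the monodromy correspond to flat algebraic
subbundles. Such a subbundle extends to a subbundle of the trivial
bundle on $\bar\Gamma$, whose degree is minus the sum of its exponents
at all the poles. If this degree is zero, the subbundle is constant.

\subsection{Lattice points and Lie algebras}
A nonzero polynomial of bounded degree vanishes at $O(\ell^{d-1})$
points of $\ell^{-1}\Z^d$ in a fixed ball, uniformly in its
coefficients. We also need two theorems.

\begin{theorem}[Pila~\cite{Pi}]\label{pila}
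An irreducible affine variety of dimension $m$ and degree $\delta$ in
$n$-space has $O(\ell^{m-1+1/\delta+\eps})$ integer points with
coordinates bounded by $\ell$. The constant depends only on $n$,
$\delta$ and $\eps>0$.
\end{theorem}

\begin{theorem}[Kostant, see {\cite[Chapter 1]{Ka}}]\label{kostant}
An irreducible semisimple Lie subalgebra of $\fsl_n(\C)$ which contains
$\diag(1,-1,0,\dots,0)$ is $\fsl_n$, $\mathfrak{so}_n$ or
$\mathfrak{sp}_n$.
\end{theorem}

\section{The truncated Euler equations}\label{system}

\subsection{The constrained system}
Let $\mathfrak g$ be the Lie algebra of divergence-free trigonometric
polynomial vector fields of zero mean on $\R^d/2\pi\Z^d$. Let $D_K$ be
the subspace with wave vectors in
$\Lambda=\{k\in\Z^d:0<|k|\le K\}$. The Lagrange--d'Alembert equations
for the kinetic energy require that $u\in D_K$ and that
$\dot u+u\cdot\nabla u$ be $L^2$-orthogonal to $D_K$. As
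in~\cite[\S\S3.3, 6.1]{CLMM}, they are solved by projecting the free
dynamics onto $D_K$.

Write $u=\ii\sum u_ke^{\ii k\cdot x}$, so that the complexification of
$D_K$ is $V=\bigoplus_{k\in\Lambda}k^\perp$. The equations become
\begin{equation}\label{euler}
\dot u=\tfrac12B(u,u),\qquad
B(u,v)_k=\sum_{p+r=k}\Pi_k\bigl[(u_p\cdot k)v_r+(v_r\cdot k)u_p\bigr],
\end{equation}
where $k,p,r\in\Lambda$ and $\Pi_kw=w-(w\cdot k)k/k^2$. Up to constant
factors, energy, enstrophy and helicity are
\[
E=\tfrac12\sum u_k\cdot u_{-k},\quad
Z=\tfrac12\sum k^2u_k\cdot u_{-k},\quad
H=\tfrac12\sum(k\times u_k)\cdot u_{-k}.
\]
Put $I=Z$ if $d=2$ and $I=H$ if $d=3$. Both $E$ and $I$ are conserved.

\begin{theorem}[First integrals]\label{main}
There is $K_0$ such that the following holds for $d\in\{2,3\}$ and all
$K\ge K_0$.
\begin{enumerate}
\item Every polynomial first integral of~\eqref{euler} is a polynomial
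in $E$ and $I$.
\item Every rational first integral is a rational function of $E$ and
$I$.
\item Every germ at $u=0$ of an analytic first integral is a convergent
power series in $E$ and $I$.
\end{enumerate}
\end{theorem}

The next lemma holds for any finite set $\Lambda=-\Lambda$ on which $E$
and $I$ are not proportional.

\begin{lemma}\label{algebra}
Let $F\ne0$ be a polynomial on $V$.
\begin{enumerate}
\item If $F$ divides $\dot F$, then $\dot F=0$.
\item If $dF\wedge dE\wedge dI=0$, then $F\in\C[E,I]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dot F=cF$, so that $\deg c\le1$. A vector $w$ supported on one
wave vector is an equilibrium, and $B(w,\cdot)$ is nilpotent. The lowest
Taylor term of $F$ at $w$ is an eigenvector of the linearized field with
eigenvalue $c(w)$. Hence $c(w)=0$ for all such $w$, and $c=0$.

(2) Choose one vector from each pair $\pm k$. This gives coordinates
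$(a,b)$ in which $E=a\cdot b$ and $I=Ma\cdot b$, with $M$ not scalar. On
the open set where $a$ and $Ma$ are independent, each fibre of $(E,I)$
is an affine bundle over a connected base, so $F$ is constant on it.
Fixing $a$ and solving linearly for $b$ gives a polynomial section of
$(E,I)$. The claim follows.
\end{proof}

It suffices to prove part (1) of Theorem~\ref{main}. Indeed, by
Lemma~\ref{algebra}(1) the numerator and denominator of a reduced
rational integral are integrals. The homogeneous components of an
analytic integral are integrals too. The resulting series in $E,I$
converges, because $(E,I)$ maps each neighbourhood of $0\in V$ onto a
neighbourhood of $0\in\C^2$.

\subsection{The triad}

\begin{assumption}\label{triad}
We fix horizontal rational vectors with $p_1+p_2+p_3=0$, and put
$L=\Z p_1+\Z p_2$ and $\Delta=p_1\wedge p_2$. We require that:
\begin{enumerate}
\item the lengths $|p_i|$ are distinct and less than $1$;
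\item the triple is close to an equilateral triple of unit vectors;
\item the only linear similarities of the plane with ratio less than
$1.9$ which map $L$ into itself are $\pm1$.
\end{enumerate}
\end{assumption}

The closeness needed in (2) does not depend on $K$. Condition (3)
removes finitely many proper algebraic sets, one for each nonscalar
integer matrix with bounded entries. So such triples exist.

Define $s_j$ by $s_2-s_1=p_3$, $s_3-s_2=p_1$ and $\sum s_j=0$. Fix a
common denominator of the $s_j$, and let $\ell$ be its largest multiple
not exceeding $K$. We divide all wave vectors by $\ell$, which only
rescales time. Now $\Lambda$ consists of the nonzero points of
$\ell^{-1}\Z^d$ in a ball of radius $R\ge1$, and $R\to1$ as
$K\to\infty$. \emph{Lattice point} will mean point of $\ell^{-1}\Z^d$.
From now on $K$ is large, and all bounds are independent of $K$.

For planar flows put $u_k=\omega_k\,e\times k/k^2$. Then the monomial
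$\omega_k\omega_l$ occurs in $\dot\omega_{k+l}$ with coefficient
\begin{equation}\label{planar}
\pai kl=(k\wedge l)\Bigl(\frac1{k^2}-\frac1{l^2}\Bigr).
\end{equation}
We have $T_0:=L\cap\Lambda=\{\pm p_1,\pm p_2,\pm p_3\}$, so these modes
span an invariant subspace $V_0$. Let $c_1=\Delta(p_3^2-p_2^2)/p_1^2$,
and cyclically. Choose $\gamma_i$ with $\gamma_i^2=c_i/(c_1c_2c_3)$ and
$\gamma_1\gamma_2\gamma_3=1/(c_1c_2c_3)$. The numbers
$\delta_i=\gamma_i^2p_i^2$ are real and nonzero, and their sum is zero.
In the variables $\omega_{\pm p_i}=\gamma_ip_i^2y_{\pm i}$, the planar
flows in $V_0$ satisfy
\begin{equation}\label{threewave}
\dot y_{\mp1}=y_{\pm2}y_{\pm3}\quad\text{and cyclically}.
\end{equation}
Fix distinct $\epsilon_i$ with sum zero such that
$(\epsilon_3-\epsilon_1)/(\epsilon_2-\epsilon_1)$ is transcendental. The
equations
\[
y_{-i}=y_i,\qquad y_i^2=\wp-\epsilon_i\qquad(i=1,2,3)
\]
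define an orbit $\Gamma$, on which $\wp(t)$ is a Weierstrass function.
We denote this solution by $u^0$, and its vorticity at $\pm p_i$ by
$\omega_i$. The curve $\Gamma$ is an elliptic curve with four points
removed. At these points $y_i\sim-\sigma_i/t$, where $\sigma_i=\pm1$ and
$\sigma_1\sigma_2\sigma_3=1$.

\subsection{Blocks}\label{blocks}
The variational equation along $\Gamma$ is $\dot v=Av$, with
$A=\sum y_iA_i$. For $p=\pm p_i$, the component of $A_i$ from the site
$r$ to the site $s=r+p$ is
\begin{equation}\label{edge}
v\longmapsto\gamma_i\Pi_s\bigl[\beta v+(v\cdot p)\,e\times p\bigr],
\qquad\beta=p\wedge r.
\end{equation}
A \emph{block} is a nonempty intersection $S$ of $\Lambda$ with a coset
of $L$. The equation splits over the spaces
$V_S=\bigoplus_{r\in S}r^\perp$. Formula~\eqref{edge} also defines a
system for every complex translate of $S$ none of whose sites is null.

The four matrices $\sum\sigma_iA_i$ are conjugate, by characters of $L$,
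to $C=A_1+A_2+A_3$. Since $\Pi_s$ is an orthogonal projection for real
$s$, \emph{the exponents of all blocks are bounded}.

We write $S_g=\{r_1,r_2,r_3\}$, with $r_j=g+s_j$, for the
\emph{triangle} with centroid $g$. Adding $r_4=r_2+p_2$ gives a
\emph{rhombus}. An \emph{edge} is a set $\{r,r+p_i\}$.

\begin{lemma}\label{geometry}
There is $c>0$ with the following properties.
\begin{enumerate}
\item Let $T\ne T_0$ be a block and $b$ a shortest element of $T$. Then
$T\subset b+(T_0\cup\{0\})$. Moreover, $S_g$ and $S_{g-b}$ are both
blocks for all lattice points $g$ in some ball of radius $c$.
\item The triangles with $|g|<c$ are blocks. So are the rhombi with
$|r_1+r_2|<c$ and, if $d=3$, the edges with midpoint within distance $c$
of $0.7e$. Here the sites are assumed to be lattice points.
\end{enumerate}
\end{lemma}

\begin{proof}
We verify strict inequalities for the equilateral unit triple and $R=1$.
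The lemma then follows by compactness, and (2) is immediate.

The set $s_1+L$ consists of the $s_j$, of length $1/\sqrt3$, the
$-2s_j$, and points of length at least $\sqrt{7/3}$. The vector $b^h$
lies in the hexagon with vertices $\pm s_j$. This gives the inclusion,
since $\sqrt3-1/\sqrt3>1$. It also gives $b^h=-\tau s_i+\tau's_j$ with
$i\ne j$, $\tau,\tau'\ge0$ and $\tau+\tau'\le1$.

The sections of the unit ball at heights $\pm b_z/2$ are discs of radius
$a/\sqrt3$, where $3/2\le a\le\sqrt3$. Let $\mathcal O$ be the set of
horizontal $g$ for which $S_g$ is strictly inside such a disc and the
rest of its coset is strictly outside. We need
$b^h\in\mathcal O-\mathcal O$.

The set $\mathcal O$ contains the disc $|g|<(2-a)/\sqrt3$. For some
$\theta$ slightly larger than $a-1$, it also contains the points $-xs_i$
with $0\le x\le\theta$, because
\[
3|s_j-xs_i|^2=1+x+x^2,\qquad 3|2s_j+xs_i|^2=3+(1-x)^2 .
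\]
If $\tau,\tau'\le\theta$, then $b^h$ is a difference of two such points.
If $\tau>\theta$, then $b^h=-\theta s_i-g$ with
$|g|\le(1-\theta)/\sqrt3$, so $g$ is in the disc. The case
$\tau'>\theta$ is symmetric.
\end{proof}

We record three descriptions of~\eqref{edge}.

\subsubsection*{Diagonal form}
On $r^\perp$ and $s^\perp$ put $\xi=v\cdot p$. If $d=3$, put $z=r_z$ and
\[
\zeta=\frac{\beta}{zp^2}\,v\cdot(r\times p)
+\frac{\xi}{p^2(r\cdot s)}
\begin{cases}r^2(s\cdot p)&\text{on }r^\perp,\\
s^2(r\cdot p)&\text{on }s^\perp.\end{cases}
\]
For generic $r$ these are coordinates. The bracket $w$ in~\eqref{edge}
satisfies $w\cdot p=\beta\xi$, $w\cdot s=2\beta\xi$ and
$w\cdot(r\times p)=\beta\,v\cdot(r\times p)+zp^2\xi$. It follows that
the maps from $r$ to $s$ and from $s$ to $r$ are
\begin{equation}\label{diagonal}
\gamma_i\beta\diag(\rho_+,1),\quad-\gamma_i\beta\diag(\rho_-,1),\qquad
\rho_+=\frac{r^2-p^2}{s^2},\quad\rho_-=\frac{s^2-p^2}{r^2}.
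\end{equation}
So on an edge $A_i$ has the eigenvalues $\pm\rho\lambda$ and
$\pm\lambda$, where $\lambda=\ii\gamma_i\beta$ and
$\rho^2=\rho_+\rho_-$. If $d=2$, only $\xi$ and $\pm\rho\lambda$ are
present.

\subsubsection*{The limit $z\to\infty$}
Identify $v$ with $v^h$ and keep $r^h$ fixed. Then $\rho_\pm\to1$, and
\begin{equation}\label{limit}
\zeta\to v\cdot s^h\ \text{ on }r^\perp,\qquad
\zeta\to v\cdot r^h\ \text{ on }s^\perp .
\end{equation}
The two maps tend to $\gamma_i\beta(1+N_i)$ and
$-\gamma_i\beta(1+N_i)^{-1}$, where
$N_iv=(v\cdot p)\,e\times p/\beta$.

\subsubsection*{Horizontal sites}
For $z=0$ the system splits into horizontal and vertical parts, and
$C=C^h\oplus C^v$. In the coordinates $\omega_r$ and $v_z$, the entries
from $r$ to $s$ are
\begin{equation}\label{horizontal}
C^h_{sr}=\gamma_i\beta\,(1-p^2/r^2),\qquad C^v_{sr}=\gamma_i\beta .
\end{equation}
The matrix $C^v$ is skew-symmetric. If $d=2$, then $C=C^h$ and we use
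$C^v$ as an auxiliary matrix.

\subsection{Leading forms}\label{leading}
Let $F\ne0$ be a polynomial first integral. Expand
$F(u^0+w)=F_m+F_{m+1}+\cdots$ in forms homogeneous in $w$, with
$F_m\ne0$. We call $F_m$ the \emph{leading form}. With
$\mathcal L=\partial_t+Aw\cdot\partial_w$ we have
\begin{equation}\label{orders}
\mathcal LF_m=0,\qquad
\mathcal LF_{m+1}=-\tfrac12\,\partial_{B(w,w)}F_m .
\end{equation}
In particular, $F_m$ is invariant under the monodromy.

Let $\N\subset\Gamma\times V$ consist of the directions along which all
leading forms are constant. It is a flat subbundle. Its annihilator $\W$
contains $dE$ and $dI$, and each leading form is a flat section of a
symmetric power of $\W$. The translations of the torus which fix $V_0$
preserve $\N$, and their weight spaces are the $V_T$. Hence
$\N=\bigoplus\N_T$ and $\W=\bigoplus\W_T$, the sums being over the
blocks.

\begin{lemma}\label{criterion}
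Let $G_1,\dots,G_n$ be polynomial first integrals whose differentials
along $\Gamma$ form a basis of $\W$. Then
$dF\wedge dG_1\wedge\dots\wedge dG_n=0$ for every polynomial first
integral $F$.
\end{lemma}

\begin{proof}
The leading form of $F$ is a polynomial in the $dG_j$ with constant
coefficients. Subtracting the same polynomial in the $G_j-G_j|_\Gamma$
raises the order of $F$ along $\Gamma$, and does not change the wedge
product. So this product vanishes to infinite order along $\Gamma$.
\end{proof}

Let $V'$ be the sum of those $V_T$ which are not contained in $\N$.

\begin{definition}
Let $U,U'\subset\N$ be constant subspaces invariant under the $A_i$. The
pair $(U,U')$ is \emph{admissible} if there is no nonzero flat map from
$U\otimes U'$ to a quotient of a sum of symmetric powers of $(V')^*$.
\end{definition}

\begin{lemma}\label{split}
For an admissible pair there is an algebraic bundle map
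$Q\colon U\otimes U'\to V/\N$ over $\Gamma$ with the following property.
For every local flat section $\eta$ of $\W$, the bilinear form
$q=\eta\circ Q$ satisfies
\begin{equation}\label{Q}
\dot q(v,v')+q(Av,v')+q(v,Av')=\eta\bigl(B(v,v')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Finitely many leading forms $F_m$ define $\N$. The map
$w\mapsto(\partial_wF_m|_{V'})_F$ is a flat injection $\iota$ of $V/\N$
into a sum $M$ of symmetric powers of $(V')^*$. Put
\[
\Phi(v,v')=-(\partial_v\partial_{v'}F_{m+1}|_{V'})_F .
\]
For flat sections $v,v'$ of $U,U'$, the operators
$\partial_v,\partial_{v'}$ commute with $\mathcal L$ and annihilate
$F_m$. So~\eqref{orders} gives $\mathcal L\Phi(v,v')=\iota B(v,v')$.
Thus $\Phi$ induces a flat map to $M/\iota(V/\N)$, which is zero by
admissibility. Take $Q=\iota^{-1}\Phi$.
\end{proof}

\begin{lemma}[Complex wave vectors]\label{complex}
Fix $c'>0$ and a block $T$. Let $(U_g,U'_g)$ be a family of pairs with
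bases in which the $A_i$ and $B\colon U_g\otimes U'_g\to V_T$ are
rational in $g\in\C^d$, of bounded degree. Suppose that the pair is
admissible for at least $c'\ell^d$ lattice points $g$ in a fixed ball.
If $K$ is large, uniformly in $T$, then~\eqref{Q} has a solution $Q_g$
with values in $V_T/\N_T$ which is rational in $g$, with denominator
independent of $t$.
\end{lemma}

\begin{proof}
Extend $V_T/\N_T$ to a quotient $\bar W$ of the trivial bundle on
$\bar\Gamma$. It is generated by global sections, and its degree is
bounded by \S\ref{linear}. If $Q$ has a pole of order $j\ge1$, the
leading term of the equation gives $-j=\mu+\mu'-\mu''$ for exponents of
$U_g$, $U'_g$ and $\bar W$. So $j$ is bounded.

A globally generated bundle on a curve has at most
$\operatorname{rank}+\deg$ independent sections. Hence the components of
$Q$ lie in a space of sections which has bounded dimension and does not
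depend on $g$. Now~\eqref{Q} is a linear system in a bounded number of
unknowns, with coefficients of bounded degree in $g$. If it had no
solution over $\C(g)$, a nonzero minor of bounded degree would vanish at
all the given points. This is impossible for large $\ell$.
\end{proof}

\section{Triangular blocks}\label{first}

In this section $C$ and the $A_i$ act on $V_{S_g}$, whose dimension is
$n=3(d-1)$. Put $\beta_i=p_i\wedge r_j$ for $j\ne i$, so that
$\sum\beta_i=-\Delta$. For horizontal $g$, formula~\eqref{horizontal}
gives
\begin{equation}\label{cubic}
\tr C^3=3\det C^h=
\frac{3\gamma_1\gamma_2\gamma_3\,\beta_1\beta_2\beta_3\,\Theta}
{r_1^2r_2^2r_3^2},
\end{equation}
where
\[
\Theta=(r_1^2-p_3^2)(r_2^2-p_1^2)(r_3^2-p_2^2)
-(r_1^2-p_2^2)(r_2^2-p_3^2)(r_3^2-p_1^2).
\]
The gradient of $\Theta$ at $r_3=0$ is
$2p_2^2(p_2^2-p_3^2)p_1+2p_1^2(p_1^2-p_3^2)p_2\ne0$, so $r_3^2$ does not
divide $\Theta$. Therefore, in both dimensions, \emph{$\tr C^3$ has a
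pole on each cone $r_j^2=0$}.

\begin{lemma}\label{generic}
\begin{enumerate}
\item For generic $g\in\C^d$, the $A_i$ generate $\fsl(V_{S_g})$.
\item No linear combination of the exponents with constant coefficients
is identically equal to a nonzero constant. This remains true on the
plane $z=0$.
\item The map which sends $g$ to the characteristic polynomial of $C$ is
generically finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is Zariski open, so we take $g$ with algebraically
independent coordinates. The operator $A_i^2$ is invertible on two sites
and zero on the third. Hence a common invariant subspace is a sum of
subspaces of the $r_j^\perp$, which have equal dimensions
by~\eqref{diagonal}. This proves irreducibility for $d=2$.

For $d=3$, a line in $r_1^\perp$ invariant under $A_2^2$ and $A_3^2$
would be the kernel of $\xi$ or $\zeta$ for each of the two edges at
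$r_1$. By~\eqref{limit} these four covectors tend to
$p_2,r_3^h,p_3,r_2^h$, no two of which are parallel for generic $g^h$.
So there is no such line.

The Lie algebra is thus irreducible and traceless, hence semisimple and
algebraic. As $\rho$ is irrational, the algebraic hull of $A_i$ contains
a semisimple element with eigenvalues $1,-1,0,\dots,0$. Apply
Theorem~\ref{kostant}, and note that $\tr C^3\ne0$ excludes
$\mathfrak{so}_n$ and $\mathfrak{sp}_n$.

(2) The eigenvalues of $C^v$ are $0$ and $\pm\sigma$, where
$\sigma^2=-\sum\gamma_i^2\beta_i^2$. The quadratic part of $\sigma^2$ is
nonzero, since the three squares $(p_i\wedge g)^2$ are independent. Let
$g\to\infty$ along a generic real horizontal ray. Then $C^v/|g|$ tends
to a matrix with simple spectrum, and $C^h=C^v+O(|g|^{-1})$. So every
exponent is $0$ or $\pm\sigma$ up to $o(1)$, and a linear combination
tends to $0$ or to $\infty$.

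(3) The quadratic part of $\sigma^2$ is nonzero at some $p_i$. On the
line $z=\beta_i=0$ the function $\tr C^2$ is then nonconstant, while
$\tr C^3=0$. Since $\tr C^3$ does not vanish on the whole plane $z=0$,
the image of this plane has dimension two.

For $d=3$ we have $\det C=0$ on that plane, so it suffices to show that
$\det C\not\equiv0$. As $z\to\infty$, the determinant tends to
$(\prod\gamma_i\beta_i)^2\det(M-M^{-1})$, where
$M=(1+N_2)(1+N_1)(1+N_3)\in SL_2$. We have $\tr N_i=0$,
$\tr N_iN_j=-\Delta^2/(\beta_i\beta_j)$ for $i\ne j$, and
$\tr N_2N_1N_3=\Delta^3/(\beta_1\beta_2\beta_3)$. Thus
$\tr M=2+2\Delta^3/(\beta_1\beta_2\beta_3)$, which is generically
different from $\pm2$.
\end{proof}

\begin{lemma}\label{monodromy}
If $S_g$ is a block and $g$ is outside a fixed hypersurface, the
monodromy group of $V_{S_g}$ is Zariski dense in $SL(V_{S_g})$.
\end{lemma}

\begin{proof}
The Zariski closure $G$ lies in $SL(V_{S_g})$, because $\tr A=0$. A
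$G$-invariant subspace of $\fsl(V_{S_g})$ defines a flat subbundle. Its
degree is a bounded integer, and also an integer combination of the
exponents with bounded coefficients. By Lemma~\ref{generic}(2), the
degree is zero if $g$ avoids a fixed hypersurface. The subbundle is then
constant, hence invariant under each $\operatorname{ad}A_i$, hence an
ideal by Lemma~\ref{generic}(1). So $G$ acts irreducibly on
$\fsl(V_{S_g})$, and $G$ is either $SL(V_{S_g})$ or finite.

A finite $G$ has an abelian normal subgroup of bounded index, by
Jordan's theorem. The span of this subgroup is $G$-invariant, so it
consists of scalars. Thus $G$ has bounded order, and the exponents are
rational with bounded denominators. Outside another fixed hypersurface
they then vanish, by Lemma~\ref{generic}(2). This contradicts
$\tr C^3\ne0$.
\end{proof}

Let $\mathfrak G$ be the Lie algebra of the Zariski closure of the
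monodromy on the whole of $V$, and fix a Levi subalgebra. For $g$ as in
Lemma~\ref{monodromy}, exactly one simple ideal $\mathfrak s_g$ of this
subalgebra maps onto $\fsl(V_{S_g})$.

Let $\mathcal M$ be the group of the $2^{d-1}$ maps which act by a sign
on the horizontal plane and by a sign on $e$. They are symmetries
of~\eqref{euler} which fix $u^0$. So $V_{MS}$ is isomorphic to $V_S$ as
a flat bundle for $M\in\mathcal M$.

\begin{definition}
A block $S_g$ as in Lemma~\ref{monodromy} is \emph{isolated} if
$\mathfrak s_g$ acts trivially on $V_T$ unless $T=MS_g$ with
$M\in\mathcal M$.
\end{definition}

\begin{proposition}\label{isolated}
All but $o(\ell^d)$ of the blocks $S_g$ are isolated. If $S_g$ and
$S_{g'}$ are isolated, then $V_{S_g}$ and $V_{-S_{g'}}$ lie in $\N$ and
form an admissible pair.
\end{proposition}

\begin{proof}
Suppose that $\mathfrak s_g$ acts nontrivially on $V_T$, and let
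$\mathfrak k$ be the kernel of $\mathfrak G$ on $V_T$. The image of
$\mathfrak k$ in $\fsl(V_{S_g})$ is an ideal. If it were nonzero, then
$\mathfrak s_g\subset\mathfrak k+\operatorname{rad}\mathfrak G$, and
$\mathfrak s_g$ would act trivially on $V_T$. So the monodromy module
$\fsl(V_{S_g})$ is a quotient of
$\mathfrak G/\mathfrak k\subset\operatorname{End}V_T$. Consequently:
\begin{quote}
$(*)$ each difference of exponents of $S_g$ is a difference of exponents
of $T$ plus a bounded integer.
\end{quote}

Write $T=\tilde g+\Sigma$, with $\tilde g\in T$ and $\Sigma$ in a fixed
finite list of subsets of $L$. For each $\Sigma$, condition $(*)$
defines a fixed constructible set of pairs $(g,\tilde g)\in\C^{2d}$.
Discard a hypersurface of values of $g$. By Lemma~\ref{generic}(3) and
$\tr C=0$, each $\tilde g$ then corresponds to finitely many $g$, so the
set has dimension at most $d$.

Apply Theorem~\ref{pila} to the dilates of the components of its
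closure. Only real affine subspaces of dimension $d$ can contain more
than $o(\ell^d)$ of our lattice points. We may also ignore components
which do not dominate the $g$-space. There remain components
$\tilde g=Mg+c$ with $M$ and $c$ real and $M$ invertible.

On such a component, the pole of $\tr C^3$ on $r_j^2=0$ forces a site
$\tilde g+l_j$ of $T$ to be null there. As all coefficients are real,
$(Mg+c+l_j)^2$ is a constant multiple of $r_j^2$. Hence $M$ is a
similarity and $Mr_j=\tilde g+l_j\in T$. In particular $ML\subset L$.
The acute triangle $MS_g$ lies in the ball of radius $R$, so the ratio
of $M$ is less than $1.9$. By Assumption~\ref{triad}(3),
$M\in\mathcal M$ and $T=MS_g$. This proves the first statement.

For an isolated block, $V$ is the sum of a trivial
$\mathfrak s_g$-module and at most $2^{d-1}<n$ copies of the standard
module. The group $SL_n$ has a dense orbit on these copies, so the
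leading forms do not depend on them. Thus $V_{MS_g}\subset\N$, and
$\mathfrak s_g$ acts trivially on $V'$. On $V_{-S_{g'}}$ it acts either
trivially or by the standard representation. Since $n\ge3$, the module
$V_{S_g}\otimes V_{-S_{g'}}$ has no trivial quotient in either case.
\end{proof}

\section{The poles of the projector}\label{second}

Fix a block $T\ne T_0$, a shortest element $b$ of $T$, and a local flat
section $\eta$ of $\W_T$. Write $\eta(w)=\sum\eta_m\cdot w_m$ with
$\eta_m\in m^\perp$, and put $\eta_m=0$ for $m\notin T$.

Let $(q_1,q_2,q_3)$ be any ordering of $\{p_1,p_2,p_3\}$ or of
$\{-p_1,-p_2,-p_3\}$. We number $y_i,\omega_i,\delta_i,\epsilon_i$
accordingly, and put
\[
k=b-q_3,\qquad X_i=\frac{\eta_{b+q_i}}{\omega_i},\qquad
Y=\frac{\eta_b}{\omega_1\omega_2\omega_3}.
\]
For horizontal $p$ and $\nu\in k^\perp$ let
\[
\J_p(\nu)=\nu_z\,k\times\nu+(p\cdot\nu)\,\nu\times e
+\frac{\nu^2}{k^2}(p\cdot k)\,k\times e .
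\]

\begin{lemma}\label{relations}
For all $\nu\in k^\perp$,
\begin{align}
(X_1+X_2+2\omega_3^2Y)\cdot(e\times\nu)&=0,\label{odd}\\
X_1\cdot\J_{-q_2}(\nu)&=X_2\cdot\J_{-q_1}(\nu).\label{even}
\end{align}
\end{lemma}

\begin{proof}
Put $S=S_g$ and $S'=-S_{g-b}=b-S_g$. By Lemma~\ref{geometry},
Proposition~\ref{isolated} and Lemma~\ref{complex}, equation~\eqref{Q}
has a solution $q$ on $V_S\times V_{S'}$ which is rational in $g$.

The statement is symmetric in the indices $1,2$. After exchanging them
if necessary, we can write
\[
S=\{r,\,r+q_3,\,r-q_2\},\qquad S'=\{r',\,r'+q_3,\,r'-q_1\},
\qquad r+r'=k.
\]
Both $r$ and $r'$ are null precisely when $r=k/2+\nu$ and $r'=k/2-\nu$,
with $\nu\cdot k=0$ and $\nu^2=-k^2/4$. These $\nu$ form a pair of
points if $d=2$ and a conic if $d=3$. Let $g_0$ correspond to either of
the two points, or to a general algebraic point of the conic. Since $k$
is real and $k\notin L$, the other four sites are not null at $g_0$.
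Moreover $p\cdot r$ and $p\wedge r$ are nonzero for $p\in T_0$, and the
same holds for $r'$.

\smallskip
\emph{Step 1: formal solutions.}
Near $g_0$ choose a holomorphic vector $a$ with $a\cdot r=1$, and place
$\hat r=r-r^2a\in r^\perp$ at the site $r$. We have
\[
\Pi_rw=-\frac{w\cdot r}{r^2}\,\hat r+w-(w\cdot r)a .
\]
Hence on $V_S$ the matrix $A$ is $\hat r\otimes\phi/r^2$ plus a regular
term, where the covector $\phi$ involves only the other two sites. The
vector $h=A\hat r$ is regular and is supported on those sites. Put
$\kappa=\phi(h)$ at $g_0$. From~\eqref{edge} and~\eqref{diagonal},
\begin{equation}\label{kappa}
\kappa=a(-q_2)\,\delta_2y_2^2+a(q_3)\,\delta_3y_3^2,\qquad
a(p):=\frac{2(p\wedge r)^2(p\cdot r)}{(r+p)^2}.
\end{equation}
Define $h'$ and $\kappa'$ for $S'$ in the same way.

The differentials of $r^2$ and $r'^2$ are independent at $g_0$. So there
are curves $g=g_0+O(\eps^2)$ on which $r^2=\eps^2$ and
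$r'^2=\eps^2/c$. For all but finitely many constants $c$, the curve can
be chosen not to lie in the polar set of $q$.

Use $\hat r/\eps$ as a basis vector in place of $\hat r$. Then $\eps A$
is holomorphic at $\eps=0$, where it has rank two and the simple
eigenvalues $\lambda=\pm\sqrt\kappa$. On a disc where $\kappa\ne0$, the
usual recursion for a simple eigenvalue~\cite{Wa} gives a formal
solution $v\exp(\eps^{-1}\int\hat\lambda\,dt)$. Its coefficients are
holomorphic in $t$. If the component of $v$ along $\hat r/\eps$ is
normalized to be $1$, then
\[
v=\eps^{-1}r+h/\lambda+O(\eps),\qquad\hat\lambda=\lambda+O(\eps).
\]
Here and below $r$, $r'$, $h$ and $h'$ are evaluated at $g_0$. Likewise
$v'=\eps^{-1}r'+h'/\lambda'+O(\eps)$, with $\lambda'^2=c\kappa'$.

\smallskip
\emph{Step 2: $\kappa/\kappa'$ is not constant.}
Both functions are nonzero and affine in $\wp$. If neither is constant,
their zeros are $\epsilon_3+\tau(\epsilon_2-\epsilon_3)$ and
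$\epsilon_3+\tau'(\epsilon_1-\epsilon_3)$, with $\tau,\tau'$ algebraic
and nonzero. These differ, by the choice of the $\epsilon_i$. It remains
to show that $\kappa$ and $\kappa'$ are not both constant.

Let $d=3$. The points $r$ of the conic parametrize almost all null
directions, and $(r+p)^2=2r\cdot(p+p^2k/k^2)$ on it. Real linear forms
have simple zeros on the projective null conic, and two which are not
proportional have no common zero. Consider the relation
$a(-q_2)\delta_2+a(q_3)\delta_3=0$ with denominators cleared. At a zero
of $q_2\wedge r$, one term vanishes to order at least two and the other
to order at most one. So the relation fails for general $g_0$.

Let $d=2$. Orient the plane so that $2r\cdot p=\cx k\bar{\cx p}$ and
$2r'\cdot p=\bar{\cx k}\cx p$. Then
$a(p)=-\cx k^3\bar{\cx p}^2/(4(\cx k+\cx p))$, and the coefficient for
$r'$ is its complex conjugate. If $\kappa$ and $\kappa'$ are constant,
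then
\[
\delta_3\bar{\cx q}_3^2(\cx b+\cx q_1)+\delta_2\bar{\cx q}_2^2\cx b=0,
\qquad
\delta_3\bar{\cx q}_3^2(\cx b+\cx q_2)+\delta_1\bar{\cx q}_1^2\cx b=0.
\]
Eliminating $\cx b\ne0$ gives
\[
\cx q_2(\delta_3\bar{\cx q}_3^2+\delta_2\bar{\cx q}_2^2)
=\cx q_1(\delta_3\bar{\cx q}_3^2+\delta_1\bar{\cx q}_1^2).
\]
For an equilateral triple, the real solutions of this linear equation
have $\delta_1=\delta_2=\delta_3$. So for nearby triples it has no
nonzero real solution with sum zero. This is a contradiction.

\smallskip
\emph{Step 3: resonance.}
At $g_0$ we have $B(r,r')=0$. By~\eqref{Q}, the formal Laurent series
$f=q(v,v')$ satisfies
\[
\dot f+\eps^{-1}(\hat\lambda+\hat\lambda')f
=\eps^{-1}\Bigl(\frac{\eta B(r',h)}{\lambda}
+\frac{\eta B(r,h')}{\lambda'}\Bigr)+O(1).
\]
Given a general time $t_*$, take $c=\kappa(t_*)/\kappa'(t_*)$ and choose
the square roots so that $\lambda+\lambda'$ vanishes at $t_*$. By
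Step~2 this sum is not identically zero. Hence $f$ has no negative
powers of $\eps$, and the expression in parentheses equals
$(\lambda+\lambda')f|_{\eps=0}$. At $t_*$, and therefore at all times,
we get
\begin{equation}\label{commutator}
\eta B(r',h)=\eta B(r,h').
\end{equation}

\smallskip
\emph{Step 4: evaluation.}
If $w$ is placed at a site $s$ and $r^2=0$, then
$B(r,w)=\Pi_{r+s}[r\times(w\times s)]$. So
$h_{r+p}=\omega_p\Pi_{r+p}(e\times r)$, and its contribution to
$B(r',h)$ is
\[
\omega_p\,\Pi_m\bigl[r_z\,k\times\nu-(p\cdot r)\,r'\times e\bigr],
\qquad m=k+p.
\]
The part of the bracket which is even in $\nu$ is $\J_p(\nu)$. The odd
part is
\[
\tfrac12\bigl[k_z\,k\times\nu+(p\cdot k)\,\nu\times e
+(p\cdot\nu)\,e\times k\bigr]
=\tfrac12k^2\,e\times\nu+\tfrac12(k\wedge\nu)\,m .
\]
For $B(r,h')$ replace $\nu$ by $-\nu$. The left side
of~\eqref{commutator} involves $p=q_3,-q_2$, and the right side involves
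$p=q_3,-q_1$. Divide by $\omega_1\omega_2$ and separate the odd and even
parts. This gives~\eqref{odd} and~\eqref{even}, which extend to all of
$k^\perp$ by continuity and homogeneity.
\end{proof}

\begin{remark}[Failure of the Jacobi identity]
For null $r$, the map $B(r,\cdot)$ is, up to a constant, the projected
coadjoint action of the field $re^{\ii r\cdot x}$.
Thus~\eqref{commutator} says that $\eta$ annihilates the commutator of
two such operators applied to $u^0$. Without the constraint both sides
would involve all six vectors $p$, and the terms $\J_p$ would cancel by
the Jacobi identity. Relation~\eqref{even} is therefore a nonholonomic
effect.
\end{remark}

\begin{proposition}\label{outside}
$\W_T=0$ for every block $T\ne T_0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $b_z\ne0$.}
Each $\eta_m$ is determined by its horizontal part, and the vectors
$e\times\nu$ span the horizontal plane. So~\eqref{odd} and its
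permutations give
\[
X_i^h=-\theta_iY^h,\qquad
\theta_i=\omega_1^2+\omega_2^2+\omega_3^2-2\omega_i^2 .
\]
It suffices to prove that $Y=0$. Relation~\eqref{even} becomes
$\theta_1M_1Y^h=\theta_2M_2Y^h$, with constant linear maps $M_1,M_2$
whose values are quadratic forms in $\nu$. The functions
$\theta_1,\theta_2$ are linearly independent, because at $y_3=0$ their
sum $2\omega_3^2$ vanishes and their difference does not. Hence it is
enough to find an ordering for which $M_1$ is injective.

Choose the ordering so that $b^h$ lies in the acute cone spanned by
$q_1$ and $-q_3$, and put $m=b+q_1$. In suitable axes $k=(a,0,z)$ and
$m=(m_1,m_2,z)$, with $a,m_1>0$. Write $\nu=x(-z,0,a)+x'(0,1,0)$. The
coefficients of $x^2$ and $xx'$ in $\J_{-q_2}(\nu)$ are
\[
(0,-k^2m_1,0)\qquad\text{and}\qquad(-m_1z,\,m_2z,\,a^2).
\]
Together with $m$ they form a basis of $\C^3$. So $M_1$ is injective.

\smallskip
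\emph{Case 2: $b_z=0$, horizontal components.}
Write $X_i^h=x_i\,e\times(b+q_i)$ and $Y^h=x_0\,e\times b$. For
$\nu=e\times k$ we have $\J_p(\nu)=k^2p\times e$. The relations become
\begin{gather}
x_1\,q_2\cdot(b+q_1)=x_2\,q_1\cdot(b+q_2),\label{re}\\
x_1\,(b+q_1)\wedge q_2+x_2\,(b+q_2)\wedge q_1
=2\omega_3^2x_0\,b\wedge q_3,\label{im}
\end{gather}
together with their permutations. For some $l$ we have
$q_l\cdot b\le0$, and then $q_l\cdot(b+q_i)<0$ for $i\ne l$.
By~\eqref{re}, $x_1,x_2,x_3$ are constant multiples of $x_l$.
By~\eqref{im}, so are the three functions $\omega_i^2x_0\,b\wedge q_i$.
At least two of the $b\wedge q_i$ are nonzero, and no two of the
$\omega_i^2$ are proportional. Hence $x_0=0$.

The system now has constant real coefficients. For a real solution it
reads
\[
x_1\,\overline{(\cx b+\cx q_1)}\,\cx q_2
=x_2\,(\cx b+\cx q_2)\,\bar{\cx q}_1 .
\]
If the solution is nonzero, then all $x_i$ are nonzero, and the nonzero
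numbers $1+\cx b/\cx q_i$ have real pairwise products. So they are all
real or all imaginary. In the first case $b=0$. In the second case
$q_i\cdot(b+q_i)=0$ for all $i$, so $\sum q_i^2=0$. Both are impossible.
This finishes the proof for $d=2$.

\smallskip
\emph{Case 3: $b_z=0$, vertical components.}
Now every $\eta_m$ is vertical, and we regard it as a scalar. Since
$e\cdot\J_p(\nu)=\nu_z\,k\wedge\nu$, relation~\eqref{even} gives
$\eta_{b\pm p_i}=X_\pm\omega_i$, with $X_\pm$ independent of $i$. The
vertical system is skew-symmetric, so $\eta$ solves it. Put
$b_i=(p_i\wedge b)/p_i^2$. If $b\pm p_1\in T$, the equation at that site
is
\begin{equation}\label{vertical}
\dot X_\pm\mp b_1\eta_b
=(X_\mp-X_\pm)\frac{\dot\omega_1}{\omega_1}
\mp(b_2+b_3)X_\mp\frac{\omega_2\omega_3}{\omega_1},
\end{equation}
and cyclically. Both fractions are nonzero constant multiples of
$y_1y_2y_3/y_1^2$. The three functions $y_1y_2y_3/y_i^2$ are linearly
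independent.

If one of the three sites $b+p_i$ is not in $T$, then $X_+=0$, and
likewise for $X_-$. Suppose that exactly one of the two triples lies in
$T$, say the first. The three left sides of~\eqref{vertical} span a
space of dimension at most two, so $X_+=0$ as well.

Suppose that both triples lie in $T$. Adding the two equations gives
\[
\dot X_++\dot X_-=(b_2+b_3)(X_+-X_-)\,\omega_2\omega_3/\omega_1,
\]
and cyclically. The sums $b_i+b_j$ are not all zero, so $X_+=X_-$ is
constant. Multiply~\eqref{vertical} by $p_1^2$ and sum cyclically. As
$\sum p_i^2b_i=0$, this constant is zero.

In all cases $X_\pm=0$, so $(p\wedge b)\eta_b=0$ whenever $p\in T_0$ and
$b+p\in T$. The point $-b$ lies in a triangle with vertices $0,p,p'$ of
diameter less than $1$, where $p,p'\in T_0$ are not parallel. Then
$b+p$ and $b+p'$ belong to $T$, and so $\eta_b=0$.
\end{proof}

\section{The block of the triad}\label{base}

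By Proposition~\ref{outside}, all leading forms depend only on $V_0$,
and $V'=V_0$. In particular, a first integral which vanishes on $V_0$ is
zero.

The horizontal variations in $V_0$ split into even and odd ones,
according as $\delta y_{-i}=\pm\delta y_i$. By~\eqref{threewave} their
exponents are $2,-1,-1$ and $-2,1,1$ respectively. The vertical
variations split similarly into two skew-symmetric systems of order
three with opposite matrices. One of them has the solution $(\omega_i)$,
so both have exponents $0,1,-1$. Thus all exponents of $V_0$ are
integers of absolute value at most $2$.

\subsection{Dimension two}
System~\eqref{threewave} has the additional integral
$J=y_1y_2y_3-y_{-1}y_{-2}y_{-3}$.

\begin{lemma}\label{three}
Every polynomial first integral $f$ of~\eqref{threewave} satisfies
$df\wedge dE\wedge dZ\wedge dJ=0$.
\end{lemma}

\begin{proof}
We apply \S\ref{leading} to this system. The vector $\dot u^0$ lies in
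$\N$, since $\partial_{\dot u^0}f_m=\partial_tf_{m-1}=0$. Modulo
$\dot u^0$, the even variations are trivialized by $dE$ and $dZ$.

An odd variation $\delta y_{\pm i}=\pm y_i\vartheta_i$ satisfies
$\dot\vartheta_i=-dJ/(2y_i^2)$, where
$dJ=2y_1y_2y_3\sum\vartheta_i$. So modulo $\dot u^0$ the monodromy acts
by $w\mapsto w+dJ(w)\tau$. Here $\tau$ lies in the plane
$\sum\vartheta_i=0$, and its components are periods of $-dt/(2y_i^2)$.
We have
\[
\frac d{dt}\frac{y_2y_3}{y_1}
=\wp-\epsilon_1
-\frac{(\epsilon_1-\epsilon_2)(\epsilon_1-\epsilon_3)}{y_1^2},
\]
and the classes of $dt$ and $\wp\,dt$ are independent. So the vectors
$\tau$ span that plane. An invariant polynomial is therefore constant
along it. Thus $dE,dZ,dJ$ form a basis of $\W$, and
Lemma~\ref{criterion} applies.
\end{proof}

\begin{proposition}\label{dimtwo}
Theorem~\ref{main}(1) holds for $d=2$.
\end{proposition}

\begin{proof}
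Let $F$ be a homogeneous first integral and $f=F|_{V_0}$. By
Lemma~\ref{three}, $df=\phi_1dE+\phi_2dZ+\phi_3dJ$, where the $\phi_j$
are homogeneous rational integrals of~\eqref{threewave}. If $\phi_3=0$,
then $f\in\C[E,Z]$ by Lemma~\ref{algebra}, and we are done because
restriction to $V_0$ is injective.

Suppose that $\phi_3\ne0$. Let $S\ne-S$ be a rhombic block, and put
\[
Q=\phi_3^{-1}(d^2F-\phi_1d^2E-\phi_2d^2Z)\quad\text{on }V_S\times V_{-S}.
\]
This is a rational function of $u\in V_0$, homogeneous of degree one.
Along solutions of~\eqref{threewave} and of the linearized equation it
satisfies
\begin{equation}\label{QJ}
\tfrac d{dt}Q(v,v')+dJ\bigl(B(v,v')\bigr)=0.
\end{equation}
We show that this is impossible if $g$ avoids a fixed curve. Such blocks
exist by Lemma~\ref{geometry}.

\smallskip
\emph{No sum of two exponents of $S$ is an integer.}
Let $g\to\infty$ along a generic ray, and put
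$t_i=\gamma_i\,p_i\wedge g$. To leading order the eigenvalues of $C^v$
are
\[
\tfrac\ii2\Bigl(\pm\sqrt{t_3^2+4t_1^2}\pm\sqrt{t_3^2+4t_2^2}\Bigr),
\]
which are distinct and nonzero. As in Lemma~\ref{generic}(2), a sum
$\mu_a+\mu_b$ tends to $0$ or $\infty$, and to $\infty$ if $a=b$. If a
sum with $a\ne b$ vanished identically, then $\tr C=0$ would give
$\tr C^3=0$. But $\tr C^3$ is a sum of two terms of the
form~\eqref{cubic}, only one of which has a pole on $r_3^2=0$. Since the
exponents of blocks are bounded, the claim holds off a fixed curve.

\smallskip
\emph{$Q$ is linear in $u$.}
Otherwise let $\varphi$ be an irreducible factor of the least common
denominator of $Q$, and let $N$ be the numerator. The denominator is a
product of homogeneous first integrals, by Lemma~\ref{algebra}(1). On
$\{\varphi=0\}$, therefore, $N$ is a nonzero solution of the homogeneous
form of~\eqref{QJ}.

This hypersurface contains $y^*=(1,\dots,1)$, because $-y^*/t$
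solves~\eqref{threewave}. The field~\eqref{threewave} minus the Euler
field is tangent to the hypersurface and vanishes at $y^*$. Its
linearization $C-1$ has integer eigenvalues. Take the leading term of
$N$ in the graded local ring of the hypersurface at $y^*$. As $N$ is
homogeneous, the equation shows that a sum of two exponents of $S$ is an
integer. This is a contradiction.

\smallskip
\emph{There is no linear solution.}
By averaging, we may assume that $Q$ is invariant under translations and
odd under $k\mapsto-k$, as $J$ is. Then
\[
Q=\sum x_{ac}\,(\omega_p\omega_{r_a}\omega_{-r_c}
-\omega_{-p}\omega_{r_c}\omega_{-r_a}),\qquad p=r_c-r_a,
\]
summed over the directed edges $ac=12,23,31,24,41$. Let $x_0\ne0$ be the
coefficient of $\omega_{p_1}\omega_{p_2}\omega_{p_3}$ in $J$.
By~\eqref{planar}, equation~\eqref{QJ} gives, for each directed edge
$ca$,
\[
\sum_m\bigl(\pai p{r_a}x_{mc}-\pai{p'}{r_c}x_{am}\bigr)
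=\pai p{p'}x_{ca}+\pai{r_a}{r_c}x_0 .
\]
The sum is over the directed paths $a\to m\to c$, with steps $p,p'$. The
monomial $\omega_{p_2}\omega_{-p_1}\omega_{r_3}\omega_{-r_4}$ gives
\[
\pai{p_1}{r_4}x_{31}+\pai{p_2}{r_4}x_{23}
=\pai{p_1}{r_3}x_{24}+\pai{p_2}{r_3}x_{41}.
\]
It suffices to show that the determinant of these six equations is not
identically zero in $g$.

Take $r_2=-r_1=p_3/2$, so that $r_4=-r_3$. Put $\alpha_i=1/p_i^2$,
$\alpha=1/r_3^2$ and $x=(4\alpha_3-\alpha)x_0$. The $\alpha_i$ are close
to $1$, and $\alpha$ is close to $4/3$. The four outer edges give
\begin{align*}
(\alpha_1-\alpha)x_{12}+x&=2(\alpha_3-\alpha_1)x_{31}
=2(\alpha_3-\alpha_1)x_{24},\\
(\alpha_2-\alpha)x_{12}+x&=2(\alpha_3-\alpha_2)x_{23}
=2(\alpha_3-\alpha_2)x_{41}.
\end{align*}
So $x_{24}=x_{31}$ and $x_{41}=x_{23}$. The other two equations become
\begin{gather*}
(\alpha_1-\alpha_2)x_{12}
=(4\alpha_3-\alpha_1)x_{31}-(4\alpha_3-\alpha_2)x_{23},\\
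(\alpha-\alpha_1)x_{31}+(\alpha-\alpha_2)x_{23}=0.
\end{gather*}
Eliminating $x$ and $x_{12}$ gives
$(2\alpha_3+\alpha_1)x_{31}=(2\alpha_3+\alpha_2)x_{23}$. Comparing signs
with the last equation, we find $x_{31}=x_{23}=0$. Then $x_{12}=0$ and
$x_0=0$, as required.
\end{proof}

\subsection{Dimension three}
The local monodromy of $V'=V_0$ is unipotent. So a pair $(U,U')$ in $\N$
is admissible whenever no exponent of $U\otimes U'$ is an integer.

\begin{lemma}\label{constant}
If $\eta$ is a local flat section of $\W$, then the vectors
$X_{\pm i}=\eta_{\pm p_i}/y_i$ are constant, and $(1+C^T)X=0$.
\end{lemma}

\begin{proof}
Consider edge blocks $S=\{r,s\}$ with $s=r+p$ and $p=p_i$. Let $U$ be
spanned by the eigenvector $v$ with $v_r=r\times p$ and
$v_s=-\ii\,r\times p$, whose eigenvalue is $\lambda$. Let
$U'\subset V_{-S}$ be the sum of the eigenspaces for $\pm\rho\lambda$.
The numbers $\lambda(1\pm\rho)$ are not constant, so the pair is
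admissible off a fixed hypersurface. By Lemma~\ref{complex},
equation~\eqref{Q} has a solution which is rational in $r$.

Approach a general null vector along a curve with $r^2=\eps^2$. Let
$v'\in U'$ be an eigenvector with $v'_{-r}\cdot p=1$.
By~\eqref{diagonal}, its eigenvalue is $c/\eps+O(1)$ with $c\ne0$, and
$v'_{-s}\cdot p=O(\eps)$. Since $v_r\cdot p=v_s\cdot p=0$, the Laurent
series $f=q(v,v')$ satisfies
\[
\dot f+\bigl(c/\eps+O(1)\bigr)y_if=-\ii\,\eta_p\cdot(r\times p)+O(\eps).
\]
Hence $f=O(\eps)$, and $\eta_p\cdot(r\times p)$ vanishes wherever $y_i$
does. The vectors $r\times p$ span $p^\perp$, so $X_i$ is holomorphic.
Exchanging $r$ and $s$ gives the same for $X_{-i}$. This applies to
every continuation of $\eta$ along $\Gamma$.

In the variable $\wp$, the equation $\dot\eta=-A^T\eta$ reads
\[
\frac{dX_{\pm i}}{d\wp}
=-\frac{\bigl((1+C^T)X\bigr)_{\pm i}}{2(\wp-\epsilon_i)} .
\]
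The residue at $\epsilon_i$ is $-1/2$ times a projection, because $C$
has no entries among the sites $\pm p_i$. So a solution which is bounded
near $\epsilon_i$ is holomorphic there, and $X$ is an entire function of
$\wp$. The eigenvalues of $-(1+C^T)/2$ are at most $1/2$, so
$X=o(|\wp|)$. Thus $X$ is constant.
\end{proof}

\begin{proposition}\label{dimthree}
If $d=3$, then $dE$ and $dH$ form a basis of $\W$. Consequently,
Theorem~\ref{main}(1) holds for $d=3$.
\end{proposition}

\begin{proof}
Let $\eta$ be a flat section of $\W$. The odd horizontal system does not
have the exponent $-1$. So Lemma~\ref{constant} gives constants $m_i$
and $n_{\pm i}$ with
\[
\eta_{\pm p_i}=m_i\,u^0_{\mp p_i}+n_{\pm i}\,\omega_i\,e .
\]
The form $dE$ has $m_i=1$ and $n_{\pm i}=0$. The form $dH$ has $m_i=0$
and $n_{\pm i}=1$. We must show that the $m_i$ are equal and that the
$n_{\pm i}$ are equal.

Now $\eta$ is single-valued, with at most simple poles. Consider an
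admissible pair such that no exponent of $U\otimes U'$ is a nonzero
integer. The solution $q$ of~\eqref{Q} then has no poles, so it is
constant, and we may compare the coefficients of each $y_i$. We write
$q_r$ for the component of $q$ on the sites $r$ and $-r$.

\smallskip
\emph{The $n_{\pm i}$ are equal.}
Let $S_g$ be a horizontal block. Let $U$ be the horizontal part of
$V_{S_g}$, and $U'$ the vertical part of $V_{-S_g}$. By
Lemma~\ref{generic}(2), no exponent of $U\otimes U'$ is identically a
nonzero integer. None is identically zero either. Indeed,
$\det C^h\not\equiv0$ by~\eqref{cubic}. Moreover $\sigma^2$ defines a
nondegenerate conic, so it is not a square. If $\sigma$ were an
eigenvalue of $C^h$, then so would be $-\sigma$, and hence $0$. Thus the
preceding paragraph applies off a fixed curve.

On an edge $s=r+p_i$, in the coordinates of~\eqref{horizontal},
equation~\eqref{Q} gives
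\[
(r^2-p_i^2)q_s-r^2q_r=p_i^2n_{-i},\qquad
(s^2-p_i^2)q_r-s^2q_s=p_i^2n_i .
\]
Solving for $q_{r_1}$ on the two edges through $r_1$, we obtain
\[
-n_3+(n_3-n_{-3})\frac{r_2^2}{2\,r_1\cdot r_2}
=-n_{-2}+(n_{-2}-n_2)\frac{r_3^2}{2\,r_1\cdot r_3}.
\]
This holds at a positive proportion of the lattice points of a disc, so
it holds identically. The two denominators define different circles.
Hence $n_3=n_{-3}=n_2=n_{-2}$, and cyclically. After subtracting a
multiple of $dH$, we may assume that all $n_{\pm i}$ vanish.

\smallskip
\emph{The $m_i$ are equal.}
Take $U=V_{S_g}$ and $U'=V_{-S_g}$, with $S_g$ isolated and $g$ off a
fixed hypersurface. By Proposition~\ref{isolated} and
Lemma~\ref{generic}(2), $q$ is constant.

Consider an edge $s=r+p_i$. The maps between $-r$ and $-s$ are again
given by~\eqref{diagonal}. By conservation of energy, the forms
$\tilde q_r=q_r+m_i\,v\cdot v'$ and $\tilde q_s=q_s+m_i\,v\cdot v'$
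solve the homogeneous equations
\[
D_+\tilde q_s=\tilde q_rD_-,\qquad\tilde q_sD_+=D_-\tilde q_r,
\qquad D_\pm=\diag(\rho_\pm,1).
\]
Since $\rho^2\ne1$, there are constants $a_i,a_i'$ with
\[
q_r=-m_i\,v\cdot v'+a_i\rho_+\xi\xi'+a_i'\zeta\zeta',\qquad
q_s=-m_i\,v\cdot v'+a_i\rho_-\xi\xi'+a_i'\zeta\zeta'.
\]
Each site lies on two edges. Equating the two expressions modulo the
scalar product gives six linear equations for the $a_i$ and $a_i'$. If
their determinant is nonzero, these constants vanish and
$m_1=m_2=m_3$. So it suffices to show that the determinant is not
identically zero in $g$.

Let $[w]$ be the traceless part of $w^h\otimes w^h$ on the horizontal
plane. By~\eqref{limit}, as $z\to\infty$ the equation at $r_1$ tends to
\[
a_3[p_3]+a_3'[r_2]=a_2[p_2]+a_2'[r_3],
\]
and cyclically. The limiting determinant is a polynomial in $g^h$. We
evaluate it at $r_1^h=0$, where $r_2^h=p_3$ and $r_3^h=-p_2$. The only
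linear relation among the $[p_i]$ is
\[
(p_2\cdot p_3)[p_1]+(p_3\cdot p_1)[p_2]+(p_1\cdot p_2)[p_3]=0,
\]
and its coefficients are nonzero. The equation at $r_1$ gives
$a_2'=-a_2$ and $a_3'=-a_3$. The other two are
\[
a_1[p_1]+a_1'[p_2]=a_3[p_3],\qquad a_1[p_1]+a_1'[p_3]=a_2[p_2].
\]
A nonzero solution would force $p_3\cdot p_1=p_1\cdot p_2$, that is,
$|p_2|=|p_3|$. This is excluded by Assumption~\ref{triad}(1).

Thus $\eta$ is a combination of $dE$ and $dH$. The last statement
follows from Lemmas~\ref{criterion} and~\ref{algebra}(2).
\end{proof}

Propositions~\ref{dimtwo} and~\ref{dimthree} complete the proof of
Theorem~\ref{main}.

\section{Conclusions and outlook}\label{conclusions}

For the spherically truncated Euler equations with a large cutoff, we
have shown that:
\begin{itemize}
\item in dimension two, energy and enstrophy generate all polynomial
first integrals, so no higher moment of the vorticity survives as an
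independent integral, even after polynomial corrections;
\item in dimension three, energy and helicity generate all polynomial
first integrals;
\item the same two quantities account for all rational integrals and all
integrals analytic at the state of rest;
\item every invariant algebraic hypersurface of the complexified phase
space is defined by a polynomial in these two quantities, by
Lemma~\ref{algebra}(1).
\end{itemize}

The theorem does not assert ergodicity, and it does not exclude
integrals which are merely smooth or measurable. We have not computed
$K_0$. Some lower bound is necessary, since the dynamics is trivial for
$K=1$. Other natural questions are the list of small exceptional
cutoffs, and the case of truncation to a cube, for which
Lemma~\ref{geometry} would have to be replaced.

\end{document}
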